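\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sch}{\mathcal S}
\newcommand{\cc}{\mathbf c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}

\title{Holomorphic bundles and instantons on noncommutative affine spaces}
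\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Nekrasov's conjecture on instantons over noncommutative $\C^n$, for all $n\ge2$. Every ideal of finite codimension in $\C[z_1,\dots,z_n]$ carries a unique Hermitian metric that is asymptotic to the Fock metric and solves the Hermitian Yang--Mills equation $\sum[Z_i^*,Z_i]=\la$. Its action is proportional to the codimension. We also solve this equation on every torsion-free module of rank one and, more generally, for every torsion-free sheaf on $\PP^n$ whose double dual is a vector bundle with polystable restriction to the hyperplane at infinity.
\end{abstract}
\maketitle

\centerline{\sc Introduction}
\bigskip

The standard holomorphic bundles on a noncommutative two-torus, studied by Polishchuk and Schwarz in \cite{PS}, come from connections of constant curvature. For them the commutator $[\ov\nabla^*,\ov\nabla]$ is a scalar. It is asked in \cite{PS} which holomorphic bundles have such a connection, an answer of Narasimhan--Seshadri type being expected. For two-tori this is settled by the classification in \cite{P1}. The categorical results of \cite{PS} have been pursued in higher dimensions in \cite{Bl}, \cite{AB} and \cite{P2}. There constant curvature has to be replaced by the Hermitian Yang--Mills equation, which for the commuting components $Z_1,\dots,Z_n$ of a holomorphic structure reads
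\begin{equation}\label{HYM}
\sum_{i=1}^n[Z_i^*,Z_i]=\la .
\end{equation}
In this paper we solve \eqref{HYM} on noncommutative $\C^n$, the flat space of which such tori are quotients.

On this space the problem takes a very concrete form. Given a module $M$ over $\C[z_1,\dots,z_n]$, one looks for a Hermitian metric on $M$ such that the operators $Z_i$ of multiplication by $z_i$ satisfy \eqref{HYM}. The Fock metric is a solution for the free module. For $n=2$ other solutions come from the ADHM construction of Nekrasov and Schwarz \cite{NS}, and those of rank one correspond to ideals of finite codimension \cite{F}. Nekrasov \cite{N} proposed that in any dimension every such ideal should give a solution approaching the Fock one at infinity. Bhattacharya and Kontsevich \cite{BK} recast this as an infinite-dimensional version of King's equation \cite{K} and drew attention to the existence problem. As far as we know, for $n\ge3$ existence was known only in cases with enough symmetry to turn \eqref{HYM} into a recursion (see \cite{KS}).

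We prove the conjecture, with uniqueness (Theorem \ref{uniq}). We also show that the solution is smooth, determine its rate of decay and compute its action (Theorem \ref{action}). Our existence theorem is considerably more general. The Fock metric may be replaced by the $L^2$-metric of any bundle that is close to a Yang--Mills one at infinity. A submodule of full rank has a solution lying above this metric if and only if the quotient is supported in codimension at least two (Theorem \ref{main}). In particular, \eqref{HYM} is solvable on every torsion-free module of rank one, and on every vector bundle on $\PP^n$ that is polystable at infinity. These conditions do not involve the positive noncommutativity parameters.

In physical terms the solutions are BPS configurations of a D-brane filling $\C^n$, with branes of lower dimension bound to it. The identification of noncommutative gauge theory on $\C^3$ with Donaldson--Thomas theory \cite{INOV}, \cite{CSS} uses one torus-invariant solution for each monomial ideal. Corollary \ref{ideals} supplies these solutions, including those attached to plane partitions with infinite legs.

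The proof uses neither a monad nor a heat flow. We observe that \eqref{HYM} is the fixed point equation of an order-preserving map on Hermitian forms, built from the geometric mean of Pusz and Woronowicz \cite{PW}. So it is enough to find two ordered barriers. The $L^2$-metric is a lower barrier. An upper barrier comes from H\"ormander's estimate, applied with weights that have logarithmic poles along a subvariety of codimension two. The use of Green potentials as barriers is familiar from the commutative theory on noncompact manifolds \cite{Ba}, \cite{NR}, and our singular weights are modelled on the potentials of Skoda \cite{S2}.

We do not prove the converse statement, that every solution of finite action comes from a module. Nor do we treat compact tori, or modules supported on proper subvarieties.

\section{Preliminaries}

\subsection{The instanton equation}

Fix $n\ge2$ and positive numbers $\theta_1,\dots,\theta_n$. Set
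$$R=\C[z_1,\dots,z_n],\qquad \la=\sum\theta_i,\qquad Q(z)=\sum|z_i|^2/\theta_i .$$
Distances in $\C^n$ are measured by the norm $|z|^2=\sum|z_i|^2/\theta_i^2$. The corresponding Laplacian is $\Delta=\sum\theta_i^2\pa_i\bp_i$, so $\Delta Q=\la$. The letter $C$ denotes various positive constants.

By a {\it metric} on an $R$-module $M$ we mean a positive definite Hermitian form $h$. We write $h(f)=h(f,f)$ and denote by $\HH$ the completion of $M$. Multiplication by $z_i$ is an operator $Z_i$ in $\HH$ with domain $M$.

\begin{defi}
We call $h$ an {\it instanton metric} if the operator $f\mapsto(Z_1f,\dots,Z_nf)$ is closable, its closure has domain $\bigcap\Dom Z_i^*$, and on this domain
$$\sum\|Z_if\|^2=\la\|f\|^2+\sum\|Z_i^*f\|^2 .$$
\end{defi}

Thus we require the self-adjoint operators $\sum Z_i^*Z_i$ and $\la+\sum Z_iZ_i^*$, defined by their quadratic forms, to be equal. The basic example is the Fock space $\FF$, the completion of $R$ with respect to $\int|f|^2e^{-Q}$. In it the adjoint of $z_i$ is $a_i=\theta_i\pa_i$.

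Functions on noncommutative $\C^n$ are operators on $\FF$. The operators $e:\FF\to\HH$ form a right module over them, with holomorphic structure $\ov\nabla_i(e)=\theta_i^{-1}(ez_i-Z_ie)$. The curvature of the associated unitary connection has components proportional to
$$F_{ij}=[Z_i^*,Z_j]-\theta_i\delta_{ij},$$
and \eqref{HYM} is the Hermitian Yang--Mills equation for the K\"ahler metric chosen above. Any flat K\"ahler metric and any positive constant bivector of type $(1,1)$ take this form in suitable linear coordinates.

\subsection{Admissible metrics}

Let $H$ be a smooth Hermitian metric on the trivial bundle of rank $r$ over $\C^n$, with curvature $\Omega_{ij}=-\bp_j(H^{-1}\pa_iH)$. For a function $\phi$ we set $\phi''=(\pa_i\bp_j\phi)$, so that $He^{-\phi}$ has curvature $\Omega+\phi''$. Inequalities between such matrices are understood in the sense of Nakano, and $\Lambda\Omega=\sum\theta_i^2\Omega_{ii}$.

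\begin{defi}
The metric $H$ is {\it admissible} if $H$ and $H^{-1}$ have polynomial growth and, for some $0<\epsilon<1$,
$$\|\Omega\|\le C(1+|z|)^{-2},\qquad -C(1+|z|)^{-2-\epsilon}\le\Lambda\Omega\le0 .$$
We then set $h_H(G)=\int|G|_H^2e^{-Q}$ for $G\in R^r$.
\end{defi}

The constant metric $H=1$ is admissible and gives the Fock metric. We will use repeatedly the formula
\begin{equation}\label{green}
-\Delta(\rho^2+|z|^2)^{-\nu}=\nu\bigl((n-1-\nu)|z|^2+n\rho^2\bigr)(\rho^2+|z|^2)^{-\nu-2}.
\end{equation}

\begin{lem}\label{polyst}
Let $E$ be a vector bundle on $\PP^n$ whose restriction to the hyperplane at infinity is polystable. Then $E|_{\C^n}$ has an admissible metric.
\end{lem}

\begin{proof}
By the Quillen--Suslin theorem $\Gamma(\C^n,E)\simeq R^r$. By \cite{UY} the restriction of $E$ to the hyperplane has a Hermitian--Einstein metric for the Fubini--Study metric defined by $|z|$. Let $\Omega_\infty$ be its curvature and $\pi:\C^n\setminus0\to\PP^{n-1}$ the projection. Then $\Lambda\pi^*\Omega_\infty=\mu\,\Delta\log|z|^2$, where $\mu$ is the slope. Extend this metric to a smooth metric $\widetilde H$ on $E$. Both $\widetilde H$ and its inverse have polynomial growth in an algebraic frame. In the affine coordinates the curvature of $\widetilde H$ is $\pi^*\Omega_\infty+O(|z|^{-3})$. Hence $\widetilde H(1+|z|^2)^\mu$ has $\Omega=O(|z|^{-2})$ and $\Lambda\Omega=O(|z|^{-3})$. By \eqref{green} it becomes admissible after multiplication by $\exp(-C(1+|z|^2)^{-1/4})$ with $C$ large.
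\end{proof}

Let $H$ be admissible and $G$ holomorphic. Then $\Delta\log(|G|_H^2e^{-Q})\ge-\la$, and the mean value inequality gives
\begin{equation}\label{mean}
|G(a)|_H^2e^{-Q(a)}\le C\int_{|z-a|\le1}|G|_H^2e^{-Q}.
\end{equation}

\subsection{$L^2$-estimates}

We need two classical theorems.

\smallskip\noindent
(H) (H\"ormander; see \cite{De}.) Let $H$ be smooth, and let $\phi$ be upper semicontinuous and locally integrable. Suppose that $\Omega+\phi''\ge\Theta$ as distributions, with $\Theta$ continuous and positive definite. Then for every $\bp$-closed $(0,1)$-form $\eta$ there is a solution of $\bp x=\eta$ with
$$\int|x|_H^2e^{-\phi}\le\int\ip{\Theta^{-1}\eta,\eta}_He^{-\phi},$$
provided the right side is finite.

\smallskip\noindent
(S) (Skoda \cite{S1}.) Let $\cc=(c_1,\dots,c_q)$, $q\ge2$, and $G$ be entire functions, and let $\phi$ be plurisubharmonic. If $\int|G|^2|\cc|^{-2n-4}e^{-\phi}<\infty$, then $G=\sum c_\nu G_\nu$ with $G_\nu$ entire and $\int|G_\nu|^2|\cc|^{-2n-2}e^{-\phi}<\infty$.

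\smallskip
We will apply (H) with $\Theta=Q''+X$, where $X$ is small. Expanding the inverse, we find $\eps_0,C_0>0$ such that $\|X\|\le\eps_0$ implies
\begin{equation}\label{expand}
\Theta\ge\tfrac12Q'',\qquad \sum_i(\Theta^{-1})_{ii}\le\la-\Lambda X+C_0\|X\|^2 .
\end{equation}

\section{The equation as a fixed point problem}

\subsection{An order-preserving map}

Let $\Phi$ and $\Psi$ be nonnegative Hermitian forms on a vector space. In the Hilbert space defined by $\Phi+\Psi$ they are represented by operators $\alpha$ and $\beta=1-\alpha$. Their {\it geometric mean} $\Phi\#\Psi$ is the form represented by $(\alpha\beta)^{1/2}$. By \cite{PW} it is the largest nonnegative Hermitian form $X$ such that $|X(f,g)|^2\le\Phi(f)\Psi(g)$ for all $f,g$. In particular, it is monotone in both arguments.

For a metric $h$ on an $R$-module $M$ define Hermitian forms
$$\Phi_h(f)=\sum h(z_if),\qquad
\Psi_h(g)=\inf\Bigl\{\la^{-1}h(g_0)+\sum_{i\ge1}h(g_i)\ :\ g=g_0+\sum_{i\ge1}z_ig_i\Bigr\},$$
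where all $g_i$ lie in $M$, and set
$$Th=\Phi_h\#\Psi_h .$$
Clearly $h\le h'$ implies $Th\le Th'$.

The form $\Psi_h\le h/\la$ is bounded on $\HH$. Its Legendre transform is
$$\Psi_h^*(\xi)=\sup_{g\in M}\bigl(2\operatorname{Re}h(\xi,g)-\Psi_h(g)\bigr)=\la\|\xi\|^2+\sum\|Z_i^*\xi\|^2,$$
which is $+\infty$ for $\xi\notin\bigcap\Dom Z_i^*$. In turn, $\Psi_h$ is the Legendre transform of $\Psi^*_h$. If $\Phi_h$ is closable, we denote by $\ov\Phi_h$ its closure, extended by $+\infty$ to all of $\HH$. So $h$ is an instanton metric exactly when $\ov\Phi_h=\Psi_h^*$.

\begin{prop}\label{fixed}
(a) If $\Psi_h^*\le\Phi_h$ on $M$, then $h\le Th$.

\noindent(b) If $\Phi_h$ is closable and $\ov\Phi_h\le\Psi_h^*$ on $\HH$, then $Th\le h$.

\noindent(c) One has $Th=h$ if and only if $h$ is an instanton metric.
\end{prop}

\begin{proof}
We omit the subscript $h$.

(a) The assumption is equivalent to $|h(f,g)|^2\le\Phi(f)\Psi(g)$ for all $f,g\in M$.

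(b) Let $S$ be the self-adjoint operator of $\ov\Phi$, and let $Y(g)=h((S+\eps)^{-1}g,g)$ for some $\eps>0$. We have $\ov\Phi+\eps h\le(1+\eps/\la)\Psi^*$. Taking Legendre transforms, we get $\Psi\le(1+\eps/\la)Y$. Hence
$$Th\le(1+\eps/\la)^{1/2}\,(\Phi+\eps h)\#Y .$$
The completion of $M$ with respect to $\Phi+\eps h+Y$ is $\Dom S^{1/2}$. In it both forms are represented by functions of $S$, so $(\Phi+\eps h)\#Y=h$. Now let $\eps\to0$.

(c) An instanton metric is a fixed point by (a) and (b). Conversely, let $Th=h$. Then $|h(f,g)|^2\le\Phi(f)\Psi(g)$, so $\Psi^*\le\Phi$ on $M$. Thus $M\subset\bigcap\Dom Z_i^*$, the form $\Phi$ is closable, and $\Phi\ge\la h\ge\la^2\Psi$. The completion of $M$ with respect to $\Phi+\Psi$ is therefore $\Dom\ov\Phi$. In it $\Phi$, $\Psi$ and $h$ are represented by $\alpha$, $\beta$ and $(\alpha\beta)^{1/2}$, with $\alpha$ invertible. Consequently, for $g\in M$,
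$$\sup_f\bigl(2\operatorname{Re}h(f,g)-\ov\Phi(f)\bigr)=\Psi(g).$$
Both sides are bounded forms in $g$, so they agree on $\HH$. A second Legendre transform gives $\ov\Phi=\Psi^*$.
\end{proof}

\begin{thm}\label{perron}
Let $h_-\le h_+$ be metrics on $M$ with $h_-\le Th_-$ and $Th_+\le h_+$. Then among the instanton metrics $h\ge h_-$ there is a least one, and it satisfies $h\le h_+$.
\end{thm}

\begin{proof}
We follow the proof of the Knaster--Tarski theorem. Let $\mathcal P$ be the set of metrics $g$ such that $h_-\le g\le Tg$, and such that $g\le k$ for every metric $k\ge h_-$ with $Tk\le k$. This set contains $h_-$, is bounded by $h_+$, and is preserved by $T$. The pointwise supremum $g$ of a chain $(g_j)$ in $\mathcal P$ is a Hermitian form, and $g\le\sup Tg_j\le Tg$. So $g\in\mathcal P$. By Zorn's lemma $\mathcal P$ has a maximal element $h$, and $Th=h$. By Proposition \ref{fixed}(c) it has the required properties.
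\end{proof}

\subsection{The lower barrier}

\begin{prop}\label{lower}
If $H$ is admissible, then $h_H\le Th_H$ on every submodule $M\subset R^r$.
\end{prop}

\begin{proof}
We work in $L^2(He^{-Q})$. Let $\Pi$ be the projection onto the closure of $M$, and let $\nabla_i$ be the $(1,0)$-part of the Chern connection of $He^{-Q}$. For $f\in M$ integration by parts, with cutoffs tending to $1$, gives
$$\|\nabla_if\|^2=\ip{(\theta_i^{-1}+\Omega_{ii})f,f},\qquad \Pi\nabla_if=0,\qquad \ip{\nabla_if,\bar z_if}=-\|f\|^2 .$$
The first identity shows that $\sum\theta_i^2\|\nabla_if\|^2\le\la\|f\|^2$. The other two show that $\|f\|^2\le\|\nabla_if\|\,\|(1-\Pi)\bar z_if\|$. Multiply the last inequality by $\theta_i$, sum over $i$, and apply the Cauchy--Schwarz inequality. Since $Z_i^*f=\Pi\bar z_if$, we obtain
$$\la\|f\|^2\le\sum\|(1-\Pi)\bar z_if\|^2=\sum\bigl(\|Z_if\|^2-\|Z_i^*f\|^2\bigr).$$
It remains to apply Proposition \ref{fixed}(a).
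\end{proof}

\section{The upper barrier}

In this section $H$ is admissible, and $M\subset R^r$ is a submodule such that the support of $R^r/M$ has codimension at least two. Let $I$ be the annihilator of $R^r/M$. We fix a polynomial matrix $A:R^m\to R^r$ with image $M$. We also fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and set $\tau_t(z)=\chi_0(|z|/t)$.

\subsection{Potentials}

For $V\subset\C^n$ we denote by $d_V$ the distance to $V$.

\begin{lem}\label{chow}
There is a vector-valued polynomial $\cc$ with components in $I$ and with the following properties. Its zero set $V$ contains $0$. It is finite if $R^r/M$ is finite-dimensional, and has pure dimension $n-2$ otherwise. Moreover,
\begin{equation}\label{harnack}
|\cc(z')|\le C|\cc(z)|\quad\text{whenever}\quad|z'-z|\le d_V(z).
\end{equation}
\end{lem}

\begin{proof}
In the finite-dimensional case let $V$ be the union of $\{0\}$ and the zero set of $I$. Take $\cc=\bigotimes_{a\in V}(z-a)^{\otimes k}$, where $\prod_a\mm_a^k\subset I$.

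In the other case choose coprime $p_1,p_2\in I\cap\mm_0$ and let $V=\{p_1=p_2=0\}$. Let
$$\cc(z)(\ell)=\operatorname{Res}_t\bigl(p_1(z+t\ell),p_2(z+t\ell)\bigr).$$
We view $\cc(z)$ as a homogeneous polynomial in $\ell\in\C^n$. Its coefficients lie in $(p_1,p_2)$. It vanishes at $\ell$ if and only if the line $z+\C\ell$ meets $V$ or the top-degree parts of $p_1$ and $p_2$ both vanish at $\ell$. Since $\dim V=n-2$, we have $\cc(z)=0$ exactly for $z\in V$.

Let $z\notin V$, and let $\ell_0$ be a point of the unit sphere at which $|\cc(z)(\ell)|$ is maximal. There is $0<\eps<1$, depending only on the degree, such that $\cc(z)$ has no zeros with $|\ell-\ell_0|\le2\eps$. Let $|\ell-\ell_0|\le\eps$. For $w\in V$ the polynomial $\cc(z)$ vanishes on $\C(w-z)$. So the distance from $w$ to $z+\C\ell$ is at least $\eps|w-z|/2\ge\eps d_V(z)/2$. It follows that the polynomial $z'\mapsto\cc(z')(\ell)$ has no zeros with $|z'-z|<\eps d_V(z)/2$. Factoring its restrictions to the lines through $z$, we get $|\cc(z')(\ell)|\le C|\cc(z)(\ell)|$ for $|z'-z|\le d_V(z)$. Finally, the supremum over the ball $|\ell-\ell_0|\le\eps$ is a norm on polynomials of the given degree, equivalent to the standard norm uniformly in $\ell_0$.
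\end{proof}

\begin{lem}\label{pot}
For every $\rho\ge1$ there are functions $u\le0$ and $v\le0$ with the following properties. Here $V_\rho=\{d_V\le3\rho\}$ and $\sigma=\Delta v$, and the constant $C$ does not depend on $\rho$.

\noindent(a) The function $u$ vanishes outside $V_\rho$, and $u''\ge-C\rho^{-2}$. The function $e^u$ is smooth with bounded gradient. The ratio $e^u/|\cc|^2$ is bounded and its inverse has polynomial growth.

\noindent(b) The function $v$ is smooth and bounded, it tends to $0$ as $d_V\to\infty$, and
$$\|v''\|\le C\rho^{-2},\qquad\|v''\|^2\le C\rho^{-2}\sigma,\qquad\rho^{-2}\mathbf 1_{V_\rho}\le C\sigma .$$
The function $\sigma(1+|z|^2)^{n+1}$ has a positive lower bound. If $V$ is finite, then $v=O(|z|^{2-2n})$.
\end{lem}

\begin{proof}
(a) Let $\psi=\log|\cc|^2$, and let $e^{\psi_\rho(z)}$ be the mean of $|\cc|^2$ over the ball of radius $\rho$ around $z$. Then $\psi\le\psi_\rho$, and $e^{\psi_\rho}$ is a polynomial with a positive lower bound. Since all norms on polynomials of bounded degree are equivalent, the derivatives of order $j$ of $e^\psi$ and of $e^{\psi_\rho}$ are bounded by $C\rho^{-j}e^{\psi_\rho}$. For the same reason \eqref{harnack} gives $e^{\psi_\rho}\le Ce^\psi$ where $d_V\ge\rho/2$. So for $j=1,2$ the derivatives of order $j$ of $\psi_\rho$ are bounded by $C\rho^{-j}$ everywhere. Where $d_V\ge\rho/2$ the same holds for $\psi-\psi_\rho$, and also for $j=0$.

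Let $\chi_\rho$ be the convolution of the indicator of $\{d_V<2\rho\}$ with a bump function of radius $\rho$, and put $u=\chi_\rho\cdot(\psi-\psi_\rho)$. Where $d_V\le\rho$ we have $u=\psi-\psi_\rho$, and $\psi$ is plurisubharmonic. All the assertions follow from these bounds.

(b) Let $p=\dim V$. Put $\nu=n-1$ if $V$ is finite and $\nu=n-\frac32$ otherwise, so that $\nu>p$. Define
$$v(z)=-\rho^{2\nu-2p}\int_V\frac{d\mathrm{vol}(w)}{(\rho^2+|z-w|^2)^{\nu}},\qquad
W(z)=\rho^{2\nu-2p}\int_V\frac{d\mathrm{vol}(w)}{(\rho^2+|z-w|^2)^{\nu+1}} .$$
The volume of $V$ in a ball of radius $t$ is at most $Ct^{2p}$, since $V$ is algebraic. It is at least $t^{2p}/C$ if the centre lies on $V$, by Lelong's inequality. The upper bound gives
$$|v|\le C\bigl(\rho/(\rho+d_V)\bigr)^{2\nu-2p},\qquad\|v''\|\le CW\le C\rho^{-2}.$$
The lower bound and \eqref{green} give the two lower estimates for $\sigma$. It remains to see that $W^2\le C\rho^{-2}\sigma$. If $\nu=n-\frac32$, this holds because $W\le C\sigma$. If $V$ is finite, then $\sigma=n(n-1)\rho^{2n}\sum_w(\rho^2+|z-w|^2)^{-n-1}$, and it follows from $2n\ge n+1$.
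\end{proof}

\subsection{Two weights}

We now choose several constants, each after the previous ones. First we correct the curvature of $H$. If $H=1$, put $w=0$ and $X_0=0$. Otherwise, by \eqref{green} there is $K_0$ such that
$$w_0=-K_0(1+|z|^2)^{-\epsilon/2}$$
satisfies $\Lambda(\Omega+w_0'')\ge(1+|z|)^{-2-\epsilon}$. Since $\|\Omega+w_0''\|^2=O(|z|^{-4})$, for large $t_0$ the matrix $X_0=(1-\tau_{t_0})(\Omega+w_0'')$ satisfies
$$\|X_0\|\le\eps_0/2,\qquad 2C_0\|X_0\|^2\le\Lambda X_0 .$$
For $\rho\ge2t_0$ put
$$w=w_0+K_1\tau_\rho\log\frac{1+|z|^2}{1+\rho^2}.$$
Here $K_1$ is so large that the Hessian of the second term dominates $X_0-\Omega-w_0''$ on $|z|\le t_0$. Then $w\le0$ is bounded and tends to $0$ at infinity. Since $0\in V$, we have
$$\Omega+w''\ge X_0-C\rho^{-2}\mathbf 1_{V_\rho},$$
with $C$ independent of $\rho$.

Next choose an integer $l$ with $|A|_H^2\le C(1+|z|^2)^{l-2n-3}$. For a number $L\ge\sqrt l\,\rho$, to be fixed last, put
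$$b=-l\log(L^2+|z|^2).$$
Then $b<0$ and $b''\ge-\rho^{-2}$, and $\max(u,b)$ vanishes outside $V_\rho$. By Lemma \ref{pot} there is $C_1\ge1$, independent of $\rho$ and $L$, such that
$$\Omega+w''+(n+2)u''\ge X_0-C_1\sigma,\qquad (n+5)\max(u,b)''\ge-(C_1-1)\sigma .$$
Set $K=C_1\sum\theta_i^2+3$ and $X_1=Kv''-C_1\sigma$, so that $\Lambda X_1=3\sigma$. By Lemma \ref{pot}(b) we can fix $\rho$ so large that $\|X_1\|\le\eps_0/2$ and $2C_0\|X_1\|^2\le\sigma$. We then fix
$$\kappa=\eps_1(1+|z|^2)^{-n-1},$$
with $\eps_1>0$ so small that $\la\kappa\le\sigma$ and $\|\log(1+\kappa)''\|\le\sigma$. Our weights are
$$\phi_1=Q+(n+2)u+Kv+w,\qquad\phi_2=Q+(n+5)\max(u,b)+Kv .$$
Put $\Theta_1=Q''+X_0+X_1$ and $\Theta_2=Q''+X_1$. By construction,
\begin{equation}\label{curv}
\Omega+\phi_1''\ge\Theta_1,\qquad\phi_2''\ge\Theta_2,\qquad\bigl(\phi_2-\log(1+\kappa)\bigr)''\ge\Theta_2 ,
\end{equation}
and \eqref{expand} gives
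\begin{equation}\label{slack}
\Theta_j\ge\tfrac12Q'',\qquad\sum_i(\Theta_j^{-1})_{ii}\le\la-2\sigma\qquad(j=1,2).
\end{equation}

The first weight forces sections to vanish along $V$. The second has no poles, and will account for the rest of $M$. To join them, let
$$\chi=\chi_0(e^{u-b}),\qquad\beta=A\,\bp\chi .$$
The function $\chi$ is smooth and equals $1$ near $V$. On its support $u\le b$. On the support of $\beta$ we have $u\ge b-\log2$ and $|\bp\chi|\le Ce^{-b}$. Therefore
$$|\beta|_H^2e^{-\phi_1}\le C|A|_H^2e^{b}e^{-\phi_2}\le CL^{-2}(1+|z|^2)^{-2n-2}e^{-\phi_2},$$
with $C$ independent of $L$. Now we fix $L$ so large that for all $y\in\C^m$
\begin{equation}\label{beta}
(1+\la/\sigma)\ip{\Theta_1^{-1}\beta y,\beta y}_He^{-\phi_1}\le\kappa|y|^2e^{-\phi_2},
\end{equation}
and such that on the support of $\chi$
\begin{equation}\label{domin}
2e^{-Q}\le e^{-\phi_1},\qquad 2|A|_H^2e^{-Q}\le e^{-\phi_2}.
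\end{equation}

\subsection{A Hilbert module covering $M$}

Let $\LL$ be the Hilbert space of pairs $x=(x_1,x_2)$ of functions with values in $\C^r$ and $\C^m$, with the norm
$$\|x\|^2=\int\bigl(|x_1|_H^2e^{-\phi_1}+|x_2|^2e^{-\phi_2}\bigr).$$
Define
$$Dx=(\bp x_1+\beta x_2,\ \bp x_2),\qquad\EE=\LL\cap\ker D,$$
and let $\Pi$ be the projection onto the closed subspace $\EE$. Let $\EE_k$ consist of the $e\in\EE$ with $(1+|z|)^ke\in\LL$, and define $\FF_k\subset\FF$ in the same way.

\begin{lem}\label{solve}
Let $e\in\EE$.

\noindent(a) There are $x^{(i)}\in\LL$ with $Dx^{(i)}=e\,d\bar z_i$ and $\sum\|x^{(i)}\|^2\le\la\|e\|^2$.

\noindent(b) Let $k\ge0$, let $t$ be large in terms of $k$, and let $\tau$ be a smooth function with compact support. Then there is $x$ with $Dx=e\,\bp\tau$ and
$$\|(t+|z|)^kx\|\le C\|(t+|z|)^k|\bp\tau|\,e\|,$$
where $C$ depends on $k$ but not on $t$, $\tau$ or $e$.
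\end{lem}

\begin{proof}
For any smooth $\tau$ we solve $Dx=e\,\bp\tau$ in two steps. First we solve $\bp x_2=e_2\bp\tau$. Then we solve $\bp x_1=e_1\bp\tau-\beta x_2$. The right side equals $\bp(\tau e_1)+\beta(\tau e_2-x_2)$, which is closed because $\tau e_2-x_2$ is holomorphic.

(a) Take $\tau=\bar z_i$. In the first step apply (H) with the weight $\phi_2-\log(1+\kappa)$. By \eqref{curv} and \eqref{slack},
$$\sum_i\int|x_2^{(i)}|^2(1+\kappa)e^{-\phi_2}\le\int(\la-2\sigma)(1+\kappa)|e_2|^2e^{-\phi_2}\le\la\int|e_2|^2e^{-\phi_2}.$$
In the second step use the weight $\phi_1$ and the inequality
$$|\xi-\eta|^2\le(1+\sigma/\la)|\xi|^2+(1+\la/\sigma)|\eta|^2 .$$
Since $(1+\sigma/\la)(\la-2\sigma)\le\la$, from \eqref{slack} and \eqref{beta} we get
$$\sum_i\int|x_1^{(i)}|_H^2e^{-\phi_1}\le\la\int|e_1|_H^2e^{-\phi_1}+\sum_i\int\kappa|x_2^{(i)}|^2e^{-\phi_2}.$$
Adding the two estimates proves (a).

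(b) Use the weights $\phi_j-k\log(t^2+|z|^2)$. For large $t$ the curvatures remain at least $\frac14Q''$. By \eqref{beta} we have $|\beta|_H^2e^{-\phi_1}\le Ce^{-\phi_2}$, and the estimate follows.
\end{proof}

Apply (b) with $\tau=\tau_t$ and $k\ge1$. We obtain elements $e_t=\tau_te-x_t\in\EE_k$ such that
\begin{equation}\label{cut}
\|(1+|z|)x_t\|\le C\|e\,\mathbf 1_{|z|\ge t/2}\|.
\end{equation}
In particular, $\EE_k$ is dense both in $\EE$ and in $\EE_1$.

\begin{lem}\label{core}
Let $e,y_1,\dots,y_n\in\EE$ satisfy $\ip{e,z_ig}=\ip{y_i,g}$ for all $g\in\EE_1$. Then $e\in\EE_1$ and
$$\sum\|z_ie\|^2\le\la\|e\|^2+\sum\|y_i\|^2 .$$
\end{lem}

\begin{proof}
For $g\in\EE$ write $\tau_tg=g_t+x_t$ as in \eqref{cut}. Then
$$|\ip{\bar z_i\tau_te,g}|=|\ip{y_i,g_t}+\ip{e,z_ix_t}|\le C(\|y_i\|+\|e\|)\|g\| .$$
So $\Pi(\bar z_i\tau_te)$ stays bounded as $t\to\infty$. The same is true of $(1-\Pi)(\bar z_i\tau_te)$, by Lemma \ref{solve}(b) with $k=0$ and $\tau=\bar z_i\tau_t$. Hence $e\in\EE_1$ and $\Pi(\bar z_ie)=y_i$. With $x^{(i)}$ as in Lemma \ref{solve}(a) we have $\bar z_ie-x^{(i)}\in\EE$. Therefore
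$$\|z_ie\|^2=\|y_i\|^2+\|(1-\Pi)\bar z_ie\|^2\le\|y_i\|^2+\|x^{(i)}\|^2 .\qedhere$$
\end{proof}

For $e\in\EE$ the function
$$\pi(e)=e_1+\chi Ae_2$$
is entire. By \eqref{domin} and the inequality $\phi_1\le Q$, we have $\int|\pi(e)|_H^2e^{-Q}\le\|e\|^2$. Let $\HH_+=\pi(\EE)$, with the quotient norm.

Both $e^{Q-\phi_2}$ and $(1-\chi)^2e^{Q-\phi_1}$ have polynomial growth. So there is $k_0$ such that
$$j(g)=\bigl((1-\chi)Ag,\ g\bigr)$$
is a bounded map $\FF^m_{k+k_0}\to\EE_k$ for all $k\ge0$. We have $\pi j(g)=Ag$. In particular $M\subset\HH_+$, and we let $h_+$ be the induced metric on $M$.

\begin{prop}\label{upper}
One has $h_H\le h_+$ and $Th_+\le h_+$ on $M$. Moreover, $h_+(G)\le\int|G|_H^2e^{-\phi_1}$ for all $G\in M$.
\end{prop}

\begin{proof}
The first inequality has just been shown. The last follows by lifting $G$ to $(G,0)$.

We claim that $\pi(\EE_k)\subset A\FF^m_{k_0+1}$ for large $k$. Let $e\in\EE_k$. Then $e_2\in\FF_k^m$, and $e-j(e_2)=(G,0)\in\EE_{k-k_0}$, where $G=\pi(e)-Ae_2$ is entire. By Lemma \ref{pot}(a) and the growth condition on $H$,
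$$\int|G|^2|\cc|^{-2n-4}(1+|z|^2)^{k-k_1}e^{-Q}<\infty,$$
with $k_1$ independent of $k$. Apply (S) to each component of $G$, with the weight $Q-(k-k_1)\log(t^2+|z|^2)$ and $t$ large. We get $G=\sum c_\nu G_\nu$ with $G_\nu\in\FF^r_{k-k_2}$, where $k_2$ is independent of $k$. Since $c_\nu R^r\subset M$, there are polynomial matrices $A_\nu$ with $c_\nu\cdot\mathrm{id}=AA_\nu$. Thus $\pi(e)=A(e_2+\sum A_\nu G_\nu)$, which proves the claim.

An element of $\FF^m_{k_0+1}$ is the limit of its Taylor polynomials, and $\EE_k$ is dense in $\EE$ and in $\EE_1$. It follows that $\HH_+$ is the completion of $M$. It also follows that for $g\in\EE_1$ there are $G_s\in M$ such that $G_s\to\pi(g)$ and $z_iG_s\to\pi(z_ig)$ in $\HH_+$. The form $\Phi_{h_+}$ is closable, because convergence in $\HH_+$ implies pointwise convergence.

Now let $\xi\in\bigcap\Dom Z_i^*$. The adjoint $\pi^*:\HH_+\to\EE$ is an isometry. Put $e=\pi^*\xi$ and $y_i=\pi^*Z_i^*\xi$. By the previous paragraph $\ip{e,z_ig}=\ip{y_i,g}$ for $g\in\EE_1$. Lemma \ref{core} shows that $e\in\EE_1$, so $\xi=\pi(e)$ lies in the domain of $\ov\Phi_{h_+}$, and
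$$\ov\Phi_{h_+}(\xi)\le\sum\|z_ie\|^2\le\la\|\xi\|^2+\sum\|Z_i^*\xi\|^2 .$$
It remains to apply Proposition \ref{fixed}(b).
\end{proof}

\section{Instantons}

\subsection{Existence}

\begin{thm}\label{main}
Let $H$ be admissible, and let $M\subset R^r$ be a submodule of rank $r$.

\noindent(a) There is an instanton metric $h\ge h_H$ on $M$ if and only if the support of $R^r/M$ has codimension at least two.

\noindent(b) In this case there is a least such metric $h_M$. It is asymptotic to $h_H$ in the following sense. There are an algebraic set $V$ of codimension at least two and a function $U\le0$, tending to $0$ as $d_V\to\infty$, such that
$$\int|G|_H^2e^{-Q}\le h_M(G)\le\int|G|_H^2e^{-Q-U}\qquad(G\in M).$$
The right side is finite on $JR^r$ for some ideal $J$ with zero set $V$.
\end{thm}

\begin{proof}
Suppose that the codimension is at least two. Then Propositions \ref{lower} and \ref{upper} allow us to apply Theorem \ref{perron}. This gives the existence and (b), with $U=\phi_1-Q$ and $J=(c_\nu)^{n+2}$.

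Conversely, let $h\ge h_H$ be an instanton metric, and suppose that the support contains an irreducible hypersurface $\{p=0\}$. By \eqref{mean} the components of $G(a)$ are bounded functionals of $G\in\HH$. They are represented by vectors $k_1(a),\dots,k_r(a)$, antiholomorphic in $a$. Their Gram matrix $\Gamma(a)$ is invertible outside the support.

Let $k(a)\ne0$ be a combination of these vectors with antiholomorphic coefficients. Then $Z_i^*k=\bar a_ik$. The instanton equation gives
$$\sum\|(Z_i-a_i)k\|^2=\la\|k\|^2 .$$
Differentiating in $\bar a_i$, we get $(Z_i^*-\bar a_i)k'_i=k$, where $k'_i$ is the component of $\pa k/\pa\bar a_i$ orthogonal to $k$. Hence $\|k\|^2\le\|k'_i\|\,\|(Z_i-a_i)k\|$. As in the proof of Proposition \ref{lower}, it follows that
$$\Delta\log\|k\|^2=\sum\theta_i^2\|k'_i\|^2/\|k\|^2\ge\la .$$
Apply this to a frame that is orthonormal to first order at a given point. We get $\Delta\log\det\Gamma\ge r\la$ outside the support.

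Choose an orthonormal basis of $\HH$ inside $M$. Then $\det\Gamma$ is the sum of the squared moduli of the $r\times r$ minors formed from its elements, and all these minors are divisible by $p$. Hence $\det\Gamma/|p|^2$ is locally bounded, and
$$\log\det\Gamma-\log|p|^2-rQ$$
extends to a subharmonic function on $\C^n$. By \eqref{mean} this function is at most $C-\log\det H-\log|p|^2$. But $-\log\det H$ is superharmonic, since $\Lambda\Omega\le0$. The means of $\log|p|^2$ over large spheres tend to $+\infty$. So the spherical means of our subharmonic function tend to $-\infty$, which is impossible.
\end{proof}

\begin{cor}
Let $E$ be a torsion-free sheaf on $\PP^n$ whose double dual is a vector bundle with polystable restriction to the hyperplane at infinity. Then $\Gamma(\C^n,E)$ has an instanton metric.
\end{cor}

\begin{proof}
The quotient $E^{\vee\vee}/E$ is supported in codimension at least two. Apply Lemma \ref{polyst} to $E^{\vee\vee}$, and then Theorem \ref{main}.
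\end{proof}

For $n=2$ this applies to every torsion-free sheaf that is trivial at infinity, which is the setting of \cite{NS}.

\begin{cor}\label{ideals}
(a) Every finitely generated torsion-free $R$-module of rank one has an instanton metric.

\noindent(b) Let $H=1$, and let $I,I'\subset R$ be ideals whose zero sets have codimension at least two. If the operators $Z_i^*$ defined by $h_I$ and by $h_{I'}$ are unitarily equivalent, then $I=I'$.

\noindent(c) If moreover $I$ is a monomial ideal, then its monomials are orthogonal for $h_I$.
\end{cor}

\begin{proof}
(a) Since $R$ is factorial, such a module is isomorphic to an ideal as in (b).

(b) By the Artin--Rees lemma every linear functional on $I/\mm_a^kI$ depends on finitely many derivatives at $a$. So it is continuous for $h_I$. Hence the dual of $I/\mm_a^kI$ is the common kernel of the products of $k$ operators $Z_i^*-\bar a_i$. A unitary equivalence therefore gives an isomorphism of the completions of $I$ and $I'$ at every point. In a regular local ring, an isomorphism between two ideals not contained in primes of height one is multiplication by a unit. Thus $I=I'$.

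(c) The least instanton metric above the Fock metric is invariant under the rotations of the coordinates.
\end{proof}

\subsection{Submodules of finite codimension}

From now on $R^r/M$ is finite-dimensional. Let $\ov M$ be the completion of $M$ with respect to $h_H$. We call a metric $h$ {\it asymptotic to} $h_H$ if $h(f,g)=h_H(xf,g)$, where $x$ is an invertible operator on $\ov M$ and $x-1$ is compact.

\begin{lem}\label{decay}
One has $0\le h_M(G)-h_H(G)\le\int\omega|G|_H^2e^{-Q}$, where $\omega$ is a bounded function tending to $0$ at infinity. If $H=1$, then $\omega=O(|z|^{2-2n})$.
\end{lem}

\begin{proof}
It suffices to estimate $h_+$. The set $V$ is finite, and $e^{-\phi_1}$ is comparable to a negative power of $|z-a|$ near each $a\in V$. Let $M_0\subset R^r$ consist of the $G$ for which $|G|^2e^{-\phi_1}$ is locally integrable. It is defined by vanishing to a fixed order on $V$. It has finite codimension, and it lies in $M$ by the choice of $\cc$.

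Choose a linear map $G\mapsto g$ from $M$ to $R^m$ that vanishes on $M_0$ and satisfies $G-Ag\in M_0$. Lift $G$ to
$$(G-\chi Ag,\ g)\in\EE .$$
Let $B$ be a ball containing $V_\rho$. The coefficients of $g$ are bounded by the $L^2$-norm of $G$ over a larger ball. We have $G-\chi Ag=(G-Ag)+(1-\chi)Ag$, so by the Schwarz lemma $\int_B|G-\chi Ag|_H^2e^{-\phi_1}$ is bounded by a multiple of the square of that norm. Outside $B$ we have $\chi=0$ and $\phi_1=Q+Kv+w$. The assertion follows from the decay of $v$ and $w$.
\end{proof}

\begin{thm}\label{uniq}
If $R^r/M$ is finite-dimensional, then $M$ has a unique instanton metric asymptotic to $h_H$, namely $h_M$.
\end{thm}

\begin{proof}
By Lemma \ref{decay} and Montel's theorem, $h_M$ is asymptotic to $h_H$. Let $h$ and $h'$ be two instanton metrics asymptotic to $h_H$, with associated forms $\Phi,\Psi$ and $\Phi',\Psi'$. By symmetry it suffices to prove that $h'\le h$.

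Write $h'(f,g)=h(xf,g)$, and suppose that $t=\|x\|>1$. Since $x-1$ is compact, $t$ is an eigenvalue with a finite-dimensional eigenspace $\mathcal N\ne0$. We have $\Phi'\le t\Phi$ and $\Psi'\le t\Psi$. The metrics are equivalent, so $\ov\Phi$ and $\ov\Phi{}'$ have the same domain $\mathcal D$. For $f\in\mathcal D$ and $g\in M$,
$$|h(xf,g)|^2=|h'(f,g)|^2\le\ov\Phi{}'(f)\Psi'(g)\le t\,\ov\Phi{}'(f)\Psi(g).$$
Since $\Psi^*=\ov\Phi$, this shows that $xf\in\mathcal D$ and
\begin{equation}\label{chain}
\ov\Phi(xf)\le t\,\ov\Phi{}'(f)\le t^2\,\ov\Phi(f).
\end{equation}
So the vectors $(x/t)^kf$ are bounded in $\mathcal D$. They converge to the projection of $f$ to $\mathcal N$, which therefore lies in $\mathcal D$. As $\mathcal D$ is dense, we get $\mathcal N\subset\mathcal D$.

For $f\in\mathcal N$ equality holds throughout \eqref{chain}. Hence $h'(z_if)=t\,h(z_if)$ for all $i$, that is, $z_if\in\mathcal N$. But a nonzero finite-dimensional space of entire functions cannot be invariant under multiplication by $z_1$.
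\end{proof}

\subsection{Regularity and the action}

Now let $H=1$ and $k=\dim R^r/M$. Let $N=\sum z_i\pa_i$ be the number operator on $\FF^r$, and let $\Sch=\bigcap_j\FF_j^r$ be the space of smooth vectors.

\begin{thm}\label{action}
(a) One has $h_M(f,g)=\ip{(1+s)f,g}$, where $0\le s\le C(1+N)^{1-n}$.

\noindent(b) The operators $Z_i$ and $Z_i^*$ preserve $\ov M\cap\Sch$ and satisfy \eqref{HYM} on this space.

\noindent(c) The curvature components $F_{ij}$ are Hilbert--Schmidt operators, and
$$\sum_{i,j}\tr\bigl(F_{ij}F_{ij}^*\bigr)=2k\sum_{i<j}\theta_i\theta_j .$$
\end{thm}

\begin{proof}
Let $P$ be the Fock projection onto $\ov M$. Every functional on $R^r/M$ is a combination of derivatives at finitely many points. So the range of $1-P$ is a $k$-dimensional subspace of $\Sch$, and it is invariant under the $a_i$. It follows that $M$ is dense in $\ov M\cap\Sch$ for the topology of $\Sch$. We extend $s$ by zero to $\FF^r$ and put $x=1+s$.

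(a) The Toeplitz operator with symbol $(1+Q)^{1-n}$ is a function of $N$, bounded by $C(1+N)^{1-n}$. So Lemma \ref{decay} gives the inequality on $\ov M$. It extends to $\FF^r$ because $1-P$ is smoothing.

(b) For an operator $X$ on $\FF^r$ we now write, in the sense of forms on $\Sch$,
$$\pa_iX=[a_i,X],\qquad\bp_iX=[X,z_i],\qquad\square=\sum\pa_i\bp_i .$$
These derivations commute. They span the complexified Lie algebra of the action $X\mapsto W_\xi XW_\xi^*$ of $\R^{2n}$ by Weyl operators. Along an orbit, $\square$ is an elliptic operator in $\xi$ with constant coefficients.

By (a) the products of $s$ with $a_i$ or $z_i$, on either side, are bounded. So $s_i=\pa_is$ and $s_i^*=\bp_is$ are bounded. For $f\in\ov M\cap\Sch$ we have $Z_i^*f=x^{-1}Pa_ixf$. Put $\gamma_i=(1-P)a_iP=(1-P)\pa_iP$. Since $x$ commutes with $P$ and is the identity on $\ker P$,
$$h_M(Z_i^*f)=\ip{x^{-1}a_ixf,a_ixf}-\|\gamma_ixf\|^2 .$$
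Substituting $a_ix=xa_i+s_i$, we obtain
$$h_M(Z_if)-\theta_ih_M(f)-h_M(Z_i^*f)=\ip{(\bp_is_i-s_i^*x^{-1}s_i+x\gamma_i^*\gamma_ix)f,f}.$$
The sum over $i$ vanishes, and this determines $P(\square s)P$. The other blocks of $\square s$ are found by applying $\square$ and the Leibniz rule to $(1-P)s=0=s(1-P)$. Altogether,
\begin{equation}\label{elliptic}
\square s=\sum s_i^*x^{-1}s_i+Y .
\end{equation}
Here $Y$ is a noncommutative polynomial in $x^{\pm1}$, $s_i$, $s_i^*$, $P$ and the derivatives of $P$. Each of its terms contains a factor $1-P$ or a derivative of $P$, and so has finite rank.

The right side of \eqref{elliptic} is bounded. Apply the interior elliptic estimates to the functions $\xi\mapsto\ip{W_\xi sW_\xi^*f,g}$, uniformly in unit vectors $f,g\in\Sch$. They show that the orbit of $s$ is of class $C^{1,1/2}$ in the operator norm. Then the right side of \eqref{elliptic} has a H\"older continuous orbit, and the Schauder estimates show by induction that all derivatives of $s$ are bounded. Hence $x$ and $x^{-1}$ preserve $\Sch$, which proves (b).

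(c) We first show that $s_i$ is Hilbert--Schmidt. Let $\varphi(N)=\chi_0(N/t)$ and $\varphi_1(N)=\varphi(N+1)-\varphi(N)$. Then
$$\square\varphi(N)=\la\varphi_1(N)+\sum z_ia_i\bigl(\varphi_1(N)-\varphi_1(N-1)\bigr).$$
This operator has norm $O(1/t)$. It is supported on the subspace $t/2-1\le N\le t+1$, whose dimension is $O(t^n)$. By (a), the trace $\tr(\varphi(N)\square s)=\tr(s\,\square\varphi(N))$ is bounded as $t\to\infty$. So \eqref{elliptic} gives $\sum\tr(s_i^*x^{-1}s_i)<\infty$.

The Weyl action on Hilbert--Schmidt operators is unitary, and $\square\le0$ there. Let $\mathcal W^j$ be the corresponding Sobolev spaces. If all $s_i$ lie in $\mathcal W^j$, then $\square s\in\mathcal W^j$ by \eqref{elliptic}, and so
$$s_i=(1-\square)^{-1}(s_i-\pa_i\square s)\in\mathcal W^{j+1}.$$
Thus all derivatives of $s_i$ are Hilbert--Schmidt.

To compute the action, put $x_t=1+ts$ for $0\le t\le1$. For the metric $\ip{x_t\,\cdot,\cdot}$ the adjoint of $Z_i$ on $\ov M\cap\Sch$ is $\nabla_i^t=Pa_iP+\alpha_i^t$, where $\alpha_i^t=t\,x_t^{-1}Ps_iP$. The curvature is
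$$F^t_{ij}=[\nabla_i^t,Z_j]-\theta_i\delta_{ij}=\gamma_j^*\gamma_i+[\alpha_i^t,Z_j].$$
The operators $\alpha_i^t$ and $F_{ij}^t$ depend smoothly on $t$ in every $\mathcal W^j$. Consider
$$\mathcal Y(t)=\sum_{i,j}\tr\bigl(F^t_{ij}F^t_{ji}-F^t_{ii}F^t_{jj}\bigr).$$
Integrating by parts, we find
$$\frac{d\mathcal Y}{dt}=2\sum_{i,j}\tr\Bigl(\frac{d\alpha_i^t}{dt}\bigl([Z_j,F^t_{ji}]-[Z_i,F^t_{jj}]\bigr)\Bigr).$$
This vanishes by the Jacobi identity, since $[Z_i,Z_j]=0$. At $t=1$ we have $\sum F_{ii}=0$ and $F_{ji}=F_{ij}^*$. So the action equals $\mathcal Y(1)=\mathcal Y(0)$.

Let $B_j$ be the compression of $z_j$ to the range of $1-P$. These are commuting $k\times k$ matrices, and
$$\gamma_i\gamma_j^*=\theta_i\delta_{ij}-C_{ij},\qquad\text{where } C_{ij}=[B_i^*,B_j].$$
Since $F^0_{ij}=\gamma_j^*\gamma_i$ and $\tr C_{ii}=0$, we obtain
\begin{align*}
\mathcal Y(0)&=\tr\Bigl(\sum_i\gamma_i\gamma_i^*\Bigr)^2-\sum_{i,j}\tr(\gamma_i\gamma_j^*\gamma_j\gamma_i^*)\\
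&=k\Bigl(\la^2-\sum\theta_i^2\Bigr)+\sum_{i,j}\tr(C_{ii}C_{jj}-C_{ij}C_{ji}).
\end{align*}
The last sum is zero, again by the Jacobi identity.
\end{proof}

\begin{rem}
Take $n=2$, $\theta_1=\theta_2=1$ and $M=(z_1,z_2)$. A direct substitution shows that $1+s=1+2/N$ on $\ov M$ solves \eqref{HYM}. By Theorem \ref{uniq} this is $h_M$. It is the $U(1)$ instanton of \cite{NS}, and its decay is exactly the one allowed by Theorem \ref{action}(a).
\end{rem}

\end{document}
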